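\documentclass[12pt]{iopart}
\usepackage{amsfonts}
\begin{document}
\title[Nonlinear Dirac equation with Fermi-transported spin]{Nonlinear Dirac
equation with Fermi-transported spin and the exact Mathisson-Papapetrou
equations as its classical limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

An explicit generally covariant nonlinear Dirac equation is constructed in
which the current is conserved and the spin is exactly Fermi-transported along
the current lines. Its Cauchy problem is locally well posed, and propagation is
causal precisely when the spin $S$ is at least $\hbar/2$. It is proved that for
$\hbar\to 0$ at fixed $S$ the solutions with classical initial data converge,
with an error $O(\hbar)$, to solutions of the Mathisson-Papapetrou equations
with all nonlinear spin terms retained. It is also shown that the equation
proposed by R.~Plyatsko (2006) cannot have these properties for any choice of
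its undetermined vector, and that they cannot follow from a Lagrangian of the
Dirac type.

\end{abstract}

\pacs{0420, 0365P, 9530S}

\maketitle

Spinors entered general relativity in 1929, when Fock and Ivanenko found the
rule of their parallel transport and, with it, the covariant form of the Dirac
equation \cite{FI, Fock}. The classical theory of a spinning test particle came
later \cite{Mat, Pap}. With the Mathisson-Pirani supplementary condition, the
Mathisson-Papapetrou (MP) equations are
\begin{eqnarray}
\frac{DP_\mu}{ds}=F_\mu\equiv-\frac12 R_{\mu\nu\rho\sigma}u^\nu S^{\rho\sigma},
\label{mp1}\\
\frac{DS^{\mu\nu}}{ds}=P^\mu u^\nu-P^\nu u^\mu,\qquad S^{\mu\nu}u_\nu=0 .
\label{mp2}
\end{eqnarray}
Here $c=1$, the signature is $+---$, and
$[D_\rho,D_\sigma]A^\mu=R^\mu{}_{\nu\rho\sigma}A^\nu$. The mass $m=P_\mu u^\mu$
and the magnitude $S$ of the spin are constants, which we take to be positive.
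The spin vector $s^\mu$ obeys the Fermi law \cite{Pir}, which in this signature
reads
\begin{equation}\label{fermi}
\frac{Ds^\mu}{ds}=-u^\mu\frac{Du_\sigma}{ds}s^\sigma .
\end{equation}

Plyatsko \cite{P06} proposed to build this law into the wave equation. Up to
the representation of the matrices, his eq.~(20) is
\begin{equation}\label{old}
i\hbar\gamma^k(D_k-a_k)\psi=m\psi .
\end{equation}
He noted that the current $J^\mu=\bar\psi\gamma^\mu\psi$ is conserved if
$a_\mu J^\mu=0$, and left open how the real vector $a_k$ depends on $\psi$. In
\cite{P11, PF} the aim was stated more fully: the corrected equation should have
the {\it exact} MP equations as its classical limit. It was also argued there
that Fermi transport cannot be introduced into the Dirac equation without
violating Lorentz invariance.

The Fermi transport of a spinor along a prescribed world line is well
understood \cite{Can}, but it does not give a field equation. The WKB expansion
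of the usual Dirac equation gives the MP equations to first order in the spin
\cite{Aud, Rud, OK}. Relations of the MP form have also been extracted from the
conservation laws of that equation \cite{GP, Fab24}; under the assumptions of
\cite{GP} they reduce to geodesic motion. A dust of MP particles is the fluid of
Weyssenhoff and Raabe \cite{WR}, which has a tetrad description \cite{Hal} and
has been compared with the Dirac field in \cite{Hes, FabW}. A classical limit
obtained by discarding derivatives across the current was studied by Rylov
\cite{Ryl}. To our knowledge, no wave equation with the properties sought in
\cite{P06, P11, PF} has been given.

Here we construct one. It has the form
\begin{equation}\label{new}
2iS\gamma^k(D_k-a_k-ib_k\gamma_5)\psi=m\psi
\end{equation}
where the real vectors $a_k$, $b_k$ are given in (\ref{a}), (\ref{b}) below. They
are built from $\psi$ and the metric alone, so Lorentz invariance is kept. The
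spin $S$ is a parameter, and $S=\hbar/2$ for a spin-$1/2$ particle. In an
arbitrary smooth spacetime, wherever $J^\mu$ is timelike, we prove the following.

(i) {\it The current is conserved, and the spin obeys (\ref{fermi}) exactly
along the current lines.}

(ii) {\it The Cauchy problem is locally well posed. It is causal if and only if
$S\ge\hbar/2$.}

(iii) {\it For $\hbar=0$ the equation has solutions whose current lines obey the
exact equations (\ref{mp1}), (\ref{mp2}), and locally every MP trajectory with
the given $m$, $S$ is such a line.}

(iv) {\it The solution for $\hbar>0$ with the same initial data differs from
such a classical solution by $O(\hbar)$, together with all derivatives, as
$\hbar\to0$ at fixed $S$.}

\noindent
We also show that the term with $b_k$ is indispensable, and that an action
principle of the usual kind is incompatible with (i) and causal hyperbolicity.

We use the polar form of the spinor \cite{Tak, Hes, Fab23}. Greek indices are
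global and latin ones are local, with $k=0,\dots,3$ and $j,l,n=1,2,3$. The Dirac
matrices are in the standard representation, $\alpha_j=\gamma^0\gamma^j$ and
$\Sigma_j=\gamma_5\alpha_j$. A spinor with timelike current determines its own
orthonormal tetrad $h_k$, in which
\begin{equation}\label{polar}
\psi=e^{r/2}e^{i\beta\gamma_5/2}(1,0,0,0)^T
\end{equation}
with real $r$ and $\beta$. Then $J^\mu=e^rh_0^\mu$ and
$\bar\psi\gamma^\mu\gamma_5\psi=e^rh_3^\mu$. We collect the Ricci coefficients of
this tetrad into six 1-forms $v^j$, $w^j$:
\begin{eqnarray}
Dh_0=v^jh_j,\qquad Dh_1=v^1h_0+w^3h_2-w^2h_3,\nonumber\\
Dh_2=v^2h_0-w^3h_1+w^1h_3,\qquad Dh_3=v^3h_0+w^2h_1-w^1h_2 .\label{ricci}
\end{eqnarray}
A lower index denotes the value of a form on a tetrad vector: $v^j_k=v^j(h_k)$,
$r_k=dr(h_k)$, and so on. The velocity, spin and momentum of the field are
defined by
\begin{equation}\label{defs}
\fl u^\mu=h_0^\mu,\qquad s^\mu=Sh_3^\mu,\qquad
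S^{\mu\nu}=S(h_1^\mu h_2^\nu-h_2^\mu h_1^\nu),\qquad P=Sw^3 .
\end{equation}
By (\ref{ricci}), the Fermi law (\ref{fermi}) means $w^1_0=w^2_0=0$.

Introduce eight matrices and eight forms, numbered by $A=1,\dots,8$:
\begin{eqnarray}
T_A=(1,\alpha_1,\alpha_2,\alpha_3,i\gamma_5,-i\Sigma_1,-i\Sigma_2,-i\Sigma_3),
\nonumber\\
\theta^A=(dr,v^1,v^2,v^3,d\beta,w^1,w^2,w^3).\label{theta}
\end{eqnarray}
By (\ref{polar}) the spinors $T_A\psi$ are mutually orthogonal with respect to
the real part of the Hermitian product, and each has the squared norm $e^r$. For
the Fock-Ivanenko derivative in the tetrad $h_k$ we therefore have
\begin{equation}\label{Dpsi}
D\psi=\frac12\theta^AT_A\psi,\qquad
\theta^A=2e^{-r}\,{\rm Re}\,[(T_A\psi)^+D\psi].
\end{equation}
The second formula expresses all these forms through $\psi^+$ and $\psi$.

Let us write (\ref{new}) in these variables, for the moment with arbitrary
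$a_k$, $b_k$. We multiply it by $\gamma^0/(iS)$, put $\kappa=m/S$, and use
\begin{eqnarray}
\alpha_j\alpha_l=\delta_{jl}+i\epsilon_{jln}\Sigma_n,\qquad
\alpha_j\Sigma_l=\delta_{jl}\gamma_5+i\epsilon_{jln}\alpha_n,\nonumber\\
i\gamma^0\psi=(i\Sigma_3\cos\beta+\alpha_3\sin\beta)\psi .\label{alg}
\end{eqnarray}
The coefficients of $\psi$, $\alpha_l\psi$, $i\gamma_5\psi$ and $i\Sigma_l\psi$
must vanish separately. Hence (\ref{new}) is equivalent to
\begin{eqnarray}
r_0+v^j_j=2a_0,\label{d1}\\
v^l_0+r_l+\epsilon_{ljn}w^n_j+\kappa\,\delta_{l3}\sin\beta=2a_l,\label{d2}\\
\beta_0-w^j_j=2b_0,\label{d3}\\
-w^l_0+\beta_l+\epsilon_{ljn}v^n_j+\kappa\,\delta_{l3}\cos\beta=2b_l .\label{d4}
\end{eqnarray}

The vector $a_k$ is absent from (\ref{d4}). For $b_k=0$ we get, for example,
$w^1_0=\beta_1+v^3_2-v^2_3$. At a point where the initial surface is orthogonal
to $u^\mu$, the right-hand side is fixed by the initial data and can take any
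value. So {\it for no choice of $a_k$ can eq.~(\ref{old}) admit arbitrary initial
data and transport the spin according to (\ref{fermi}).} This includes the usual
Dirac equation, $a_k=0$.

Next we put the MP equations into the same notation. Along an MP trajectory
choose a tetrad such that $u^\mu$ and $S^{\mu\nu}$ have the form (\ref{defs}).
By (\ref{ricci}), eq.~(\ref{mp2}) is equivalent to
\begin{equation}\label{c1}
w^1_0=w^2_0=0,\qquad P_1=-Sv^2_0,\qquad P_2=Sv^1_0,\qquad P_3=0 .
\end{equation}
The components of (\ref{mp1}) along $h_0$ and $h_3$ then read $dP_0/ds=0$ and
$F_3+P_0v^3_0=0$, that is,
\begin{equation}\label{c2}
P_0=m,\qquad v^3_0=-F_3/m .
\end{equation}
The other two components determine $dP_1/ds$ and $dP_2/ds$. The rate of rotation
of $h_1$, $h_2$ is at our disposal, and we take $w^3_0=\kappa$. This is a regular
system of ordinary differential equations. Its initial data are a point, a tetrad
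and a covector $P$ with $P_0=m$, $P_3=0$.

We now define the vectors in (\ref{new}). With
\begin{equation}\label{eps}
\varepsilon=\sqrt{\hbar/(2S)}
\end{equation}
their components in the tetrad of $\psi$ are
\begin{eqnarray}
a_0=0,\nonumber\\
2a_1=(1-\varepsilon^2)r_1+2w^3_2-w^2_3,\nonumber\\
2a_2=(1-\varepsilon^2)r_2-2w^3_1+w^1_3,\nonumber\\
2a_3=(1-\varepsilon^2)r_3+w^2_1-w^1_2-(F_3/m)\cos\beta,\label{a}
\end{eqnarray}
\begin{eqnarray}
2b_0=-w^1_1-w^2_2,\nonumber\\
2b_1=\beta_1+v^3_2-v^2_3,\nonumber\\
2b_2=\beta_2+v^1_3-v^3_1,\nonumber\\
2b_3=(1-\varepsilon^2)\beta_3+(1+\varepsilon^2)(v^2_1-v^1_2).\label{b}
\end{eqnarray}
Here $F_3$ is computed from the definition in (\ref{mp1}) and from (\ref{defs}).
Multiplication of $\psi$ by a nonzero complex constant shifts $r$ and rotates
$h_1$, $h_2$ through a constant angle, which leaves the vectors $a_\mu$, $b_\mu$
unchanged. Thus solutions can be normalized as usual.

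Substituting (\ref{a}), (\ref{b}) into (\ref{d1})--(\ref{d4}) we find that
eq.~(\ref{new}) is equivalent to the eight equations
\begin{eqnarray}
r_0+v^j_j=0,\nonumber\\
v^1_0+\varepsilon^2r_1-w^3_2=0,\nonumber\\
v^2_0+\varepsilon^2r_2+w^3_1=0,\nonumber\\
v^3_0+\varepsilon^2r_3+\kappa\sin\beta+(F_3/m)\cos\beta=0,\nonumber\\
\beta_0-w^3_3=0,\nonumber\\
w^1_0=0,\qquad w^2_0=0,\nonumber\\
w^3_0+\varepsilon^2(v^2_1-v^1_2-\beta_3)-\kappa\cos\beta=0 .\label{sys}
\end{eqnarray}
This explains our choice. For $\varepsilon=0$, $\beta=0$ the system consists of
the continuity equation and of (\ref{c1}), (\ref{c2}). The terms with
$\varepsilon^2$ will make it symmetric hyperbolic. Since $D_\mu u^\mu=v^j_j$, the
first equation is $D_\mu J^\mu=0$. The sixth and seventh are the Fermi law. This
proves (i).

Equation (\ref{new}) is also based on Fermi transport in the geometrical sense
intended in \cite{P06}. By (\ref{alg}) it can be written as
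$2iS\gamma^k(D_k-C_k)\psi=m\psi$ with
\begin{equation}\label{conn}
\fl C_0=\frac12v^l_0\alpha_l,\qquad
C_j=\frac12\epsilon_{jnl}\left[b_l\alpha_n
-i\left(a_l-\frac12v^l_0\right)\Sigma_n\right]+\frac{i}{3}b_0\Sigma_j .
\end{equation}
These matrices generate Lorentz transformations, so $D_k-C_k$ is a metric
connection. The subtraction of $C_0$ removes exactly the terms $v^j_0$ from
(\ref{ricci}), so along the current this connection is the Fermi derivative.

Let us turn to the Cauchy problem for $\varepsilon>0$. Put
$\Delta={\rm diag}(1,\varepsilon,\dots,\varepsilon,\varepsilon^2)$, with six
entries $\varepsilon$. The column of the left-hand sides of (\ref{sys}) is
\begin{equation}\label{E}
E=\theta_0+\varepsilon\Delta A^j\Delta^{-1}\theta_j+f
\end{equation}
where $f$ contains no derivatives of $\psi$, and $A^j$ are constant symmetric
$8\times8$ matrices. The first and the last rows of $p_jA^j$ are
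\begin{equation}\label{rows}
(0,p_1,p_2,p_3,0,0,0,0),\qquad (0,-p_2,p_1,0,-p_3,0,0,0),
\end{equation}
the first and the last columns are their transposes, and all other entries are
zero. The two rows are orthogonal and have the same length
$|{\bf p}|=(p_jp_j)^{1/2}$. Therefore $p_jA^j$ has the double eigenvalues
$\pm|{\bf p}|$ and the fourfold eigenvalue $0$, and
\begin{equation}\label{char}
\det(p_0+\varepsilon p_jA^j)=p_0^4\,(p_0^2-\varepsilon^2|{\bf p}|^2)^2 .
\end{equation}

To pass from the forms $\theta$ to unknown functions, take a smooth reference
field $\tilde\psi$ with timelike current and write, in its tetrad,
\begin{equation}\label{z}
\psi=G(z)\tilde\psi,\qquad G(z)=\exp(z^AT_A/2).
\end{equation}
The real quantities $z^A$ are coordinates on the spinors near $\tilde\psi$. The
matrix $G$ is the product of a positive number, a chiral rotation and the Lorentz
transformation which takes $\tilde h_k$ to $h_k$. From (\ref{Dpsi}) we get
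\begin{equation}\label{mc}
\theta^AT_A=2G^{-1}dG+G^{-1}\tilde\theta^AT_AG .
\end{equation}
Define the matrix $M(z)$ by $2G^{-1}dG=(M\,dz)^AT_A$; then $M(0)=1$. Let
${\cal E}(x,z,\varepsilon^2)$ be the value of $E$ obtained from (\ref{mc}) with
$dz=0$. Set $z=\Delta U$ and $M_\varepsilon=\Delta^{-1}M(\Delta U)\Delta$. After
multiplication by $M_\varepsilon^T\Delta^{-1}$ the equation $E=0$ becomes
\begin{eqnarray}
H^\nu\partial_\nu U=N,\qquad
H^\nu=M_\varepsilon^T(h_0^\nu+\varepsilon h_j^\nu A^j)M_\varepsilon,\nonumber\\
N=-M_\varepsilon^T\Delta^{-1}{\cal E}(x,\Delta U,\varepsilon^2).\label{sym}
\end{eqnarray}
The coefficients are smooth functions of $x$ and $U$, and the $H^\nu$ are
symmetric. The matrix $H^\nu p_\nu$ is positive definite exactly when
$p_0>\varepsilon|{\bf p}|$.

We use the standard theorem on such systems \cite{Kato, Maj, Tay}. If
$H^\nu p_\nu$ is positive definite for the normal $p_\nu$ to the initial surface,
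then smooth data determine a unique local smooth solution, which depends
continuously on them. Uniqueness holds in every lens-shaped region swept out by
surfaces with this positivity property. For periodic data, the solution can be
continued as long as $U$ stays in a compact subset of the domain where the
hypotheses hold and its first derivatives stay bounded.

For $\tilde\psi$ we may take any smooth extension of the initial data. If
$\varepsilon\le1$, every spacelike surface has the positivity property, so the
solution at a point depends only on the data in its causal past. If
$\varepsilon>1$, the problem is still well posed on the surfaces with
$p_0>\varepsilon|{\bf p}|$, but by (\ref{char}) there are characteristics which
move relative to $u^\mu$ with the superluminal speed $\varepsilon$. In view of
(\ref{eps}), this proves (ii). For $S=\hbar/2$ the characteristic rays are just
the light rays and the current lines.

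To obtain the equation of motion we differentiate $w^3=-h_{2\mu}Dh_1^\mu$. With
(\ref{ricci}) and (\ref{defs}) this gives the structure equation
\begin{equation}\label{str}
dP=S(v^1\wedge v^2-w^1\wedge w^2)
+\frac14R_{\mu\nu\rho\sigma}S^{\rho\sigma}dx^\mu\wedge dx^\nu .
\end{equation}
The contraction of the left-hand side with $u^\mu$ equals $DP/ds-dP_0+P_jv^j$,
and that of the curvature term equals $F=F_\mu dx^\mu$. Hence every tetrad field
with $w^1_0=w^2_0=0$ satisfies the identity
\begin{equation}\label{id}
\frac{DP}{ds}=F+dP_0-(P_1+Sv^2_0)v^1-(P_2-Sv^1_0)v^2-P_3v^3 .
\end{equation}
For the solutions of (\ref{sys}), with any $\hbar$ and $S$, it takes the form
\begin{eqnarray}
\frac{DP}{ds}=F+dP_0+\frac{\hbar}{2}(r_2v^1-r_1v^2)-S\beta_0v^3,\nonumber\\
P_0=m\cos\beta-\frac{\hbar}{2}(v^2_1-v^1_2-\beta_3).\label{bal}
\end{eqnarray}
Note that the whole Mathisson force $F$ comes from (\ref{str}). The curvature
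term in (\ref{a}) serves only to satisfy the compatibility condition (\ref{c2}).

We call a smooth solution of (\ref{sys}) with $\varepsilon=0$ and $\beta=0$ a
{\it classical solution}. For such a solution (\ref{bal}) is (\ref{mp1}), and
the relations (\ref{c1}), which are contained in (\ref{sys}), are (\ref{mp2}).
So its current lines obey the exact MP equations.

Conversely, let an MP trajectory cross a spacelike surface ${\cal N}$ at a point
$q$. Extend its tetrad smoothly over ${\cal N}$ near $q$. Define a covector $\Pi$
at the points of ${\cal N}$ by $\Pi(h_0)=m$ and by $\Pi=Sw^3$ on the vectors
tangent to ${\cal N}$. There is a unique function $\lambda$ for which the nonzero
vector $\tau=h_3-\lambda h_0$ is tangent to ${\cal N}$. The condition $\Pi_3=0$
then means $w^3(\tau)=-\lambda\kappa$. A rotation of $h_1$, $h_2$ through an angle
$\varphi$ adds $d\varphi$ to $w^3$, so this condition is met by integrating an
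ordinary differential equation for $\varphi$ along $\tau$. The values of $\varphi$
on a 2-surface in ${\cal N}$ through $q$, transverse to $\tau$, remain free. We
choose them so that $\Pi$ at $q$ is the momentum of the given trajectory.

From each point of ${\cal N}$ near $q$ we now issue the MP trajectory with these
data and with $w^3_0=\kappa$. Until the trajectories focus or cross, they define a
smooth tetrad field and a momentum field $\Pi$. The form $P=Sw^3$ of this tetrad
field has $P_0=m$ everywhere and coincides with $\Pi$ on ${\cal N}$. Since $\Pi$
satisfies (\ref{mp1}) and (\ref{c1}), identity (\ref{id}) gives
\begin{equation}\label{hom}
\frac{D}{ds}(P-\Pi)=-(P_j-\Pi_j)v^j .
\end{equation}
This equation is linear and homogeneous, so $P=\Pi$ everywhere. Then (\ref{c1}),
(\ref{c2}) are the last seven equations of (\ref{sys}) with $\varepsilon=0$,
$\beta=0$, and the first equation is integrated for $r$ along the trajectories.
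This proves (iii).

The limit (iv) is singular, because $\Delta^{-1}$ is unbounded as
$\varepsilon\to0$. We shall show that the coefficients of (\ref{sym}) nevertheless
stay smooth. The idea of treating a semiclassical limit by a symmetric hyperbolic
system which is uniform in the small parameter is due to Grenier \cite{Gre}, who
used it for the nonlinear Schr\"odinger equation.

Let $\tilde\psi$ be any classical solution. We use coordinates $(s,y)$ with
$\tilde h_0=\partial_s$, where $s=0$ is a spacelike surface. Let $\tilde\psi$ be
smooth for $0\le s\le s_1$ and for $y$ in an open ball $B'$, and let $B\subset B'$
be a closed ball. The precise statement is as follows. {\it For all sufficiently
small $\hbar$, the solution of (\ref{new}) which equals $\tilde\psi$ at $s=0$
exists on the whole tube $[0,s_1]\times B$, and for every integer $d\ge0$}
\begin{equation}\label{lim}
\|\psi-\tilde\psi\|_{C^d([0,s_1]\times B)}\le C\hbar
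\end{equation}
{\it with $C$ independent of $\hbar$.} No smallness of $S$, of the curvature or of
$s_1$ is assumed.

For the proof we need the variations under an infinitesimal boost
$\xi=(z^2,z^3,z^4)$ and rotation $\eta=(z^6,z^7,z^8)$ of the tetrad. According to
(\ref{z}), (\ref{mc}) they are
\begin{eqnarray}
\delta h_0=\xi^jh_j,\qquad \delta h_j=\xi^jh_0+\epsilon_{ljn}\eta^lh_n,\nonumber\\
\delta v=d\xi+w\times\xi+v\times\eta,\qquad
\delta w=d\eta+w\times\eta-v\times\xi .\label{var}
\end{eqnarray}
In particular,
\begin{equation}\label{key}
\fl \delta(w^3_0)=d\eta^3(h_0)+\xi^1(w^3_1+v^2_0)+\xi^2(w^3_2-v^1_0)+\xi^3w^3_3
+\eta^2w^1_0-\eta^1w^2_0 .
\end{equation}
On a classical solution the coefficients of $\xi^j$, $\eta^1$, $\eta^2$ all
vanish by (\ref{sys}). This cancellation is the main point of the proof.

Take the classical solution as the reference field in (\ref{z}). Write
$U=(X,Y,Z)$, where $Y$ has six components, so that
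$z=(X,\varepsilon Y,\varepsilon^2Z)$. The generator $T_1=1$ commutes with the
others and does not occur in their commutators. Therefore $h_k$, $M$ and
${\cal E}$ do not depend on $X$, and the first row and column of $M$ are those of
the unit matrix. The only entries of $M_\varepsilon$ with a negative power of
$\varepsilon$ are then $\varepsilon^{-1}M_{8A}(\varepsilon Y,\varepsilon^2Z)$,
$2\le A\le7$. They are smooth at $\varepsilon=0$, because $M_{8A}(0)=0$. At
$\varepsilon=0$ the matrix $M_\varepsilon$ is triangular with unit diagonal, and
it is the unit matrix if in addition $Y=0$.

Further, ${\cal E}(x,0,0)=0$ since $\tilde\psi$ is a classical solution. So all
components of ${\cal E}(x,\Delta U,\varepsilon^2)$ are divisible by $\varepsilon$,
and at $\varepsilon=0$ the quotients are linear and homogeneous in $Y$. The last
component of ${\cal E}(x,z,0)$ is $w^3_0-\kappa\cos\beta$, evaluated with $dz=0$.
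By (\ref{key}) and $\tilde\beta=0$ it has no term linear in $z$. By Taylor's
formula the last component of ${\cal E}(x,\Delta U,\varepsilon^2)$ is therefore
divisible by $\varepsilon^2$. At $\varepsilon=0$, $Y=0$ the quotient equals
$\tilde v^2_1-\tilde v^1_2$.

Thus $H^\nu$ and $N$ are smooth functions of $(x,U,\varepsilon)$ up to and
including $\varepsilon=0$. For bounded $U$ we have
$h_0=\partial_s+O(\varepsilon)$. So for small $\varepsilon$ the matrix $H^s$ is
uniformly positive definite on compact sets, and the three matrices $H^y$ are
$O(\varepsilon)$. At $\varepsilon=0$ the system (\ref{sym}) with zero data has the
solution
\begin{equation}\label{U0}
X=0,\qquad Y=0,\qquad Z=Z^*\equiv-\int_0^s(\tilde v^2_1-\tilde v^1_2)\,ds'
\end{equation}
on the whole interval $[0,s_1]$.

Choose a smooth function $0\le\zeta(y)\le1$ with compact support in $B'$ and
equal to 1 near $B$. Replace $H^s$, $H^y$, $N$ by $\zeta H^s+1-\zeta$,
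$\zeta H^y$, $\zeta N$, and regard the result as a system on a large torus. As
the characteristic velocities $dy/ds$ are $O(\varepsilon)$, for small
$\varepsilon$ this change does not affect the solution over $B$. At
$\varepsilon=0$ the new system has the solution $U^*=(0,0,\zeta Z^*)$. The
difference $W=U-U^*$ has zero data and obeys a symmetric hyperbolic system whose
right-hand side is smooth in $(x,W,\varepsilon)$ and vanishes at $W=0$,
$\varepsilon=0$. As long as $\|W\|_{C^1}\le1$, the usual energy estimate in the
Sobolev norm of order $d\ge3$ \cite{Maj, Tay} therefore gives
\begin{equation}\label{en}
\|W(s)\|_d^2\le C\int_0^s\left(\|W(s')\|_d^2+\varepsilon^2\right)ds'
\end{equation}
with $C$ independent of $\varepsilon$. By Gronwall's inequality
$\|W\|_d=O(\varepsilon)$. The norm with $d=3$ controls the $C^1$ norm, so for
small $\varepsilon$ the value $\|W\|_{C^1}=1$ is never reached and the solution
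continues to $s=s_1$. The derivatives with respect to $s$ are estimated from the
equation itself.

It follows that $X$, $Y$ are $O(\varepsilon)$ and $Z$ is $O(1)$, with all
derivatives. Consequently $z^2,\dots,z^8$ are $O(\varepsilon^2)$, and
$h_0=\partial_s+O(\varepsilon^2)$. Subtracting the continuity equations for
$r=\tilde r+X$ and for $\tilde r$, we obtain $\partial_sX=O(\varepsilon^2)$ over
$B$. So all the $z^A$ are $O(\varepsilon^2)=O(\hbar)$, which proves (\ref{lim}).
In particular, $u^\mu$, $P_\mu$, $S^{\mu\nu}$ and the current lines differ from
those of the exact MP motion by $O(\hbar)$.

The constant $\hbar$ in (\ref{eps}) has its usual meaning, as two facts about flat
spacetime show. First, let $S=\hbar/2$, and let $\psi$ depend only on $t$ and
$x^3$, with $\Sigma_3\psi=\psi$. Then $v^1=v^2=w^1=w^2=0$, and all components with
a lower index 1 or 2 vanish. So $a_k=b_k=0$, and for these fields (\ref{new}) is
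the linear Dirac equation.

Second, for any $S$ let us linearize (\ref{sys}) about the state at rest, in
which $r=\beta=0$ and $w^3=\kappa\,dt$. The system is covariant under rotations of
the indices 1, 2, so these may be referred to fixed axes. Let ${\bf V}$ be the
3-velocity, ${\bf n}$ the unit vector along $x^3$, and $w^3=\kappa\,dt+d\varphi$.
To first order $v^j_k=\partial_kV^j$ and $w^3_j=\partial_j\varphi+\kappa V^j$. With
$\omega=\partial_1V^2-\partial_2V^1-\partial_3\beta$ we have
\begin{eqnarray}
\partial_tr=-\nabla\cdot{\bf V},\qquad \partial_t\varphi=-\varepsilon^2\omega,
\qquad \partial_t\beta=\partial_3\varphi+\kappa V^3,\nonumber\\
\partial_t{\bf V}=-\varepsilon^2\nabla r
-{\bf n}\times(\nabla\varphi+\kappa{\bf V})-\kappa\beta\,{\bf n}.\label{lin}
\end{eqnarray}
Hence $\partial_t\nabla\cdot{\bf V}=-\varepsilon^2\nabla^2r+\kappa\omega$ and
$\partial_t\omega=-\nabla^2\varphi-\kappa\nabla\cdot{\bf V}$. The function
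$\Phi=r-i\varphi/\varepsilon^2$ then satisfies
\begin{equation}\label{schr}
i\hbar\,\partial_t\Phi=-\frac{\hbar^2}{2m}\nabla^2\Phi
+\frac{\hbar S}{m}\,\partial_t^2\Phi .
\end{equation}
At low frequencies this is the Schr\"odinger equation, for every $S$. For
$S=\hbar/2$ it is exactly the Klein-Gordon equation for $\Phi e^{-imt/\hbar}$.

Finally, we explain why (\ref{new}) was not derived from an action. It is enough
to consider flat spacetime. We say that a smooth real Lagrangian $L$ is of the
Dirac type if it is Poincar\'e invariant, at most linear in the first derivatives
of $\psi$ and free of higher ones, and invariant under constant phase changes,
with the Noether current a nonzero constant multiple of $J^\mu$. Its dependence on
$\psi$ may be nonlinear in any way. A causal hyperbolic system of first order must
determine the derivatives $\theta_0$ along $u^\mu$ from the derivatives
$\theta_j$. However, {\it no Lagrangian of the Dirac type gives field equations
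which determine $\theta_0$ and have the Fermi law as an algebraic consequence.}

Indeed, such an $L$ is an affine function of the $\theta^A_k$, with coefficients
depending on $r$, $\beta$, and is invariant under rotations of the indices 1, 2.
There are twelve linear invariants. They are the components of $dr$, $d\beta$,
$v^3$, $w^3$ with $k=0,3$, and $v^1_1+v^2_2$, $v^2_1-v^1_2$, $w^1_1+w^2_2$,
$w^2_1-w^1_2$. Since $D_\mu h_0^\mu=v^j_j$ and $D_\mu h_3^\mu=v^3_0+w^2_1-w^1_2$,
the invariants $v^1_1+v^2_2$ and $w^2_1-w^1_2$ can be removed by adding a
divergence. A phase change is a rotation of $h_1$, $h_2$, so the coefficients of
$w^3_k$ form the Noether current. Up to a constant factor, therefore,
\begin{equation}\label{L}
\fl L=e^rw^3_0+K_0+K'_3+c_1v^3_0+c_2v^3_3+c_3(v^2_1-v^1_2)+c_4(w^1_1+w^2_2)+c_5
\end{equation}
where the forms $K$, $K'$ are linear combinations of $dr$, $d\beta$, and all
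coefficients are functions of $r$, $\beta$. We vary (\ref{L}) with respect to
$\eta^2$ by (\ref{var}) and integrate by parts, using
$D_\mu h_2^\mu=v^2_0-w^3_1+w^1_3$. The result is
\begin{eqnarray}
e^rw^1_0+K'_1+c_1v^1_0+c_2(v^1_3+v^3_1)+c_3(v^3_2-v^2_3)\nonumber\\
\qquad -c_4(v^2_0+2w^1_3)-dc_4(h_2)=0 .\label{EL}
\end{eqnarray}
The variation with respect to $\eta^1$ determines $w^2_0$ in the same way. The
variations with respect to $\xi^1$, $\xi^2$ determine $w^3_1$, $w^3_2$. This
follows from (\ref{key}), because the other terms of (\ref{L}) are invariant under
local rotations of $h_1$, $h_2$, so that their variational derivatives cannot
contain $w^3$. The remaining four field equations are rotational scalars. They do
not contain the sixteen components of $dr$, $d\beta$, $v^j$, $w^j$ which have
exactly one index equal to 1 or 2.

Suppose that the field equations determine $\theta_0$. Then they can be satisfied
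at a point for any $r$, $\beta$, and twelve of these sixteen components, all except
$w^1_0$, $w^2_0$, $w^3_1$, $w^3_2$, remain arbitrary. If the Fermi law is a
consequence of the equations, (\ref{EL}) must give $w^1_0=0$ for all values of the
twelve. The coefficient of $w^1_3$ gives $c_4\equiv0$, and the others then give
$c_1=c_2=c_3=0$, $K'=0$. But now the variation with respect to $\xi^3$ yields
\begin{equation}\label{deg}
e^rw^3_3+K_3=0,
\end{equation}
which contains no derivative along $u^\mu$. The other seven equations cannot
determine the eight quantities $\theta_0$, and we have a contradiction.

We point out the limits of these results. Equation (\ref{new}) is defined only
where the current is timelike, and (\ref{lim}) holds up to the first caustic of
the classical motion, as is usual for the WKB method. We do not claim that
(\ref{a}), (\ref{b}) are the only expressions with the properties (i)--(iv). The
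limit (iv) is one of large $S/\hbar$. For $S=\hbar/2$ the properties (i), (ii) and
the law (\ref{bal}) hold exactly, but the quantum terms in (\ref{bal}) need not be
smaller than the nonlinear spin terms of the MP equations. Moreover, (\ref{new})
is not a small correction to the linear Dirac equation: the terms $w^3_1$, $w^3_2$
enter (\ref{d2}) and (\ref{sys}) with opposite signs, and the latter signs are
dictated by the MP relations (\ref{c1}). Whether real fermions could obey such an
equation is a separate question, which is not decided here.

\end{document}
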